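\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\es}{\emptyset}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\lasdim}{\ell\text{-}\!\operatorname{asdim}}
\newcommand{\bt}{\operatorname{bt}}
\newcommand{\tr}{\operatorname{t}}

\begin{document}

\title{The number of binary trees needed to embed\\ a relatively hyperbolic group}
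\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a group $\Ga$ which is hyperbolic relative to virtually abelian subgroups embeds quasi-isometrically into a product of $\asdim\Ga$ binary trees. This number is optimal. For arbitrary peripheral subgroups we determine the optimal number up to an error of one. In particular, $\Ga$ embeds into a finite product of binary trees if and only if its peripheral subgroups do, which answers a question of Nairne.
\end{abstract}

\section{Introduction}

By the \emph{binary tree} we mean the $3$-regular tree with edges of length one. For a metric space $X$, let $\bt(X)$ be the least $n$ such that $X$ embeds quasi-isometrically into the product of $n$ binary trees, and put $\bt(X)=\infty$ if there is no such $n$. Define $\tr(X)$ in the same way using arbitrary metric trees. Then
$$\asdim X\le\lasdim X\le\tr(X)\le\bt(X),$$
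where $\lasdim$ is the linearly controlled asymptotic (Assouad--Nagata) dimension. All groups below are infinite and finitely generated.

\begin{thm}\label{thm:abelian}
Let $\Ga$ be hyperbolic relative to virtually abelian subgroups. Then $\Ga$ embeds quasi-isometrically into the product of $\asdim\Ga$ binary trees. More precisely,
$$\bt(\Ga)=\tr(\Ga)=\lasdim\Ga=\asdim\Ga=\dim Z+1,$$
where $Z$ is the Bowditch boundary of $\Ga$ with every parabolic point blown up to the sphere at infinity of its stabilizer.
\end{thm}

The space $Z$ is defined in section~\ref{sect:boundary}. If there are no peripheral subgroups, then $Z=\di\Ga$, and we recover the embedding theorem of Buyalo and Schroeder \cite{BS}, published with Dranishnikov in \cite{BDS}, together with the formula $\asdim\Ga=\dim\di\Ga+1$ of Buyalo and Lebedeva \cite{BL}. The embedding is a special case of the following result.

\begin{thm}\label{thm:general}
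Let $\Ga$ be hyperbolic relative to $H_1,\dots,H_k$, and put
$$m=\max\{\asdim\Ga,\ \bt(H_1),\dots,\bt(H_k)\}.$$
Then $m\le\bt(\Ga)\le m+1$. Moreover, $\bt(\Ga)=m$ provided that every $H_i$ is virtually abelian or satisfies $\lasdim H_i<m$. The same holds with $\tr$ in place of $\bt$ throughout.
\end{thm}

Since $\asdim\Ga$ is finite when all $\asdim H_i$ are finite \cite{Os}, we obtain

\begin{cor}\label{cor:nairne}
A relatively hyperbolic group embeds quasi-isometrically into a finite product of binary trees if and only if all its peripheral subgroups do.
\end{cor}

These results should be compared with two earlier theorems. Mackay and Sisto \cite{MS} proved that
$$\tr(\Ga)\le\max\{\asdim\Ga,s+1\}+s+1,\qquad s=\max_i\tr(H_i),$$
using trees of infinite valence; see also \cite{Hu}. Nairne \cite{Na} obtained the same bound for $\bt(\Ga)$ when the $H_i$ are virtually abelian, and asked whether Corollary~\ref{cor:nairne} is true \cite[Question~1.3]{Na}. Both proofs use one set of trees for the peripheral cosets and another for the hyperbolic part of $\Ga$. Here the same trees serve both purposes.

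For example, let $\Ga$ be the fundamental group of an orientable cusped hyperbolic $3$-manifold of finite volume. Then $\asdim\Ga=2$, see \cite{MS}. The earlier bounds give six trees. Theorem~\ref{thm:abelian} gives two, although $\mathbb H^3$ itself needs three. Corollary~\ref{cor:nairne} applies, for instance, to all groups hyperbolic relative to right-angled Artin groups, because these embed into products of binary trees by a theorem of Rull \cite{Ru}. Sharpness of Rull's bound is studied in \cite{BBP}.

The method also gives the exact number for hyperbolic graphs, which need be neither cocompact nor visual.

\begin{thm}\label{thm:graph}
Every infinite connected hyperbolic graph $X$ of bounded degree satisfies $\bt(X)=\asdim X$.
\end{thm}

Here the bound $\asdim X+1$ follows from \cite[Theorem~1.2]{BS} and \cite[Proposition~3.6]{MS}, once rays are attached to $X$ as in \cite{Pe}.

Several ideas come from earlier work. Nested families are produced by absorbing small sets into large ones, as in \cite{Bu,LS}. Multiplying the boundary by an interval, and treating finitely many classes of sets at different scales, are devices from \cite{BL}. Our boundary is modelled on Dahmani's \cite{Da}, and peripheral cosets are ordered as in the theory of projection complexes \cite{BBF}. We do not use the diaries of \cite{BS,Na} or the Morse--Thue sequence. Their place is taken by the Lov\'asz local lemma, applied much as for nonrepetitive colorings \cite{AGHR}.

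One case is left open. If some $H_i$ is not virtually abelian and $\lasdim H_i=m$, we do not decide whether $\bt(\Ga)$ equals $m$ or $m+1$. Nor do we settle Nairne's further question whether $\tr(\Ga)<\infty$ implies $\bt(\Ga)<\infty$ for every group. Corollary~\ref{cor:nairne} only reduces it, for a relatively hyperbolic group, to the peripheral subgroups.

\section{Outline of the proof}

\noindent{\bf Step 1:} \emph{The boundary.} We blow up those parabolic points whose stabilizers are virtually abelian. With $n$ the desired number of trees, the resulting space $Z$ has dimension at most $n-1$. So it has fine coverings with $n$ colors. This is done in section~\ref{sect:boundary}.

\smallskip\noindent{\bf Step 2:} \emph{Trees of infinite valence.} We construct subsets of $\Ga$ of two kinds. \emph{Cells} come from the coverings of $Z$, viewed from a sparse set of base points. \emph{Walls} come from embeddings of the peripheral cosets into products of trees. These embeddings are chosen after the cells, so that a wall looks tiny from any base point preceding it. For an abelian coset this requires folding Euclidean space along a very fine fan. The cells and walls of one color can then be made nested, and they form a tree. This is section~\ref{sect:trees}.

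\smallskip\noindent{\bf Step 3:} \emph{Labelling.} Two points at distance $R$ are separated by about $R$ cells and walls. Apart from the walls over one coset, nearly all of these are anchored within distance $O(R)$ of the points. Hence each of them matters for only exponentially many pairs at distance $R$, and the local lemma provides a suitable labelling by a finite alphabet. The exceptional coset is handled by deterministic labels. This is section~\ref{sect:label}.

\section{Preliminaries}

\subsection{Notation}

We identify graphs with their vertex sets. The letter $C$ denotes constants which may change from line to line and never depend on the points or cosets under discussion. We write $A\doteq B$ for $|A-B|\le C$. The tree of finite words in a finite alphabet embeds quasi-isometrically into the binary tree: write each letter as a binary block of fixed length.

\subsection{The cusped graph}

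Let $\Ga$ be hyperbolic relative to $H_1,\dots,H_k$; finite peripheral subgroups can be discarded. Let $X$ be the Cayley graph for a finite generating set containing generators of each $H_i$. Denote its metric by $d$ and its identity vertex by $o$. The letter $P$ always denotes a peripheral coset, and $d_P$ is its own word metric. Peripheral cosets are undistorted \cite{DS}.

The \emph{cusped graph} $Y$ is obtained by adding, for every $P$, the set $\cH_P=P\times\{1,2,\dots\}$. The vertex $(p,j)$ lies \emph{over} $p=(p,0)$ and has \emph{depth} $j$. It is joined to $(p,j-1)$, and to $(q,j)$ if $0<d_P(p,q)\le2^j$. The graph $Y$ is locally finite and hyperbolic \cite{GM}. We write $|xy|$ for its metric, $|x|=|ox|$, and $[x,y]$ for a geodesic in $Y$. Fix $\de\ge1$ such that triangles are $\de$-thin and the Gromov product satisfies
$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\de,\qquad
0\le\dist(w,[x,y])-(x|y)_w\le\de.$$
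We shall use the identity
\begin{equation}\label{eq:base}
(x|y)_v=|vw|+(x|y)_w-(v|x)_w-(v|y)_w.
\end{equation}

The vertical rays over $P$ converge to a parabolic point $\xi_P\in\di Y$. For $x\notin\cH_P$, let $\pi_Px$ be a point of $P$ nearest to $x$ in $Y$. Put
$$a_P(x)=|x\,\pi_Px|,\qquad e_P(x,y)=|x\,\pi_Py|,\qquad
d_P(x,y)=d_P(\pi_Px,\pi_Py).$$

The next lemma is the standard description of geodesics near a horoball, cf.\ \cite[section~3]{GM}. It expresses the thinness of the ideal triangle $xy\xi_P$, whose infinite sides run to $\pi_Px$ and $\pi_Py$ and then vertically.

\begin{lem}\label{lem:passage}
The sets $P\cup\cH_P$ are uniformly quasiconvex, and there is $\De$ with the following property. Let $x,y\notin\cH_P$, $p=\pi_Px$, $q=\pi_Py$, $a=a_P(x)$, $e=e_P(x,y)$, and let $\gamma$ be a geodesic from $x$ to $y$.
\begin{itemize}
\item[(1)] $e-a\doteq|pq|\doteq2\log_2(1+d_P(p,q))$.
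\item[(2)] If $|pq|\ge\De$ or $\gamma$ meets $\cH_P$, then $\gamma$ passes $\De$-close to $p$ and $q$. Moreover, for $a\le t\le e$ the point $\gamma(t)$ is $\De$-close to the vertex of depth $\min\{t-a,e-t\}$ over $p$ (in the first half of the interval) or over $q$ (in the second half).
\item[(3)] $\gamma(t)\in\cH_P$ only if $a-\De\le t\le e+\De$.
\end{itemize}
\end{lem}

We call $[a,e]$ the \emph{passage} of $\gamma$ through $P$. Since the sets $\cH_P$ are disjoint, passages through different cosets have bounded overlap. The projection $\pi_P$ and the lemma extend in the usual way to $y\in\di Y\setminus\{\xi_P\}$. For $y=\xi_P$, statements (2) and (3) hold with $e=\infty$ and without $q$.

We also need the distance formula \cite{Si}, see \cite[section~2]{MS}. For every sufficiently large $D$ and all $x,y\in X$,
\begin{equation}\label{eq:dist}
d(x,y)\asymp|xy|+\sum_{P:\ d_P(x,y)\ge D}d_P(x,y),
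\end{equation}
up to multiplicative and additive constants depending on $D$. (The cited version uses the coned-off metric in place of $|xy|$, and nearest points for $d$. The metric of $Y$ lies between the coned-off metric and $d$ up to constants, and the two projections agree up to bounded error.)

\begin{lem}\label{lem:proj}
There are constants $K$, $D_0$ such that the following holds whenever the projections are defined.
\begin{itemize}
\item[(1)] If $d_P(y,y')>K$, then $\pi_Py$ and $\pi_Py'$ are $\De$-close to $[y,y']$. We have $d_P(y,y')\le K$ if $y,y'$ are adjacent, if they lie in $P'\cup\cH_{P'}$ with $P'\ne P$, or if $(y|y')_x>e_P(x,y)+\De$ for some $x$.
\item[(2)] If $d_P(x,y),d_P(x,y')\ge D\ge D_0$, then $(y|y')_x\ge a_P(x)+\log_2D-C$.
\item[(3)] Let $w\notin\cH_P$ be $s$-close to $[x,y]$. Then, with $C=C(s)$, either $|xw|\le a_P(x)+C$ and $d_P(x,w)\le C$, or $|xw|\ge e_P(x,y)-C$ and $d_P(w,y)\le C$.
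\item[(4)] If $P\ne P'$, $a_P(x)\le a_{P'}(x)$ and $d_{P'}(x,y),d_{P'}(x,y')\ge D_0$, then $d_P(y,y')\le K$.
\item[(5)] If $x,y,w\in X$ and $w$ is $s$-close to $[x,y]$, then $d(x,w)\le C(s)(d(x,y)+1)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $K$ is large and $d_P(y,y')>K$, then $[y,y']$ passes $\De$-close to both projections and goes deep into $\cH_P$. This contradicts each of the three hypotheses; for the last one use $(y|y')_x\le\dist(x,[y,y'])$.

(2) Both geodesics from $x$ pass close to the vertex of depth $\log_2D-C$ over $\pi_Px$.

(3) If $|xw|>a_P(x)+C$ and $|yw|>a_P(y)+C$ with $C$ large, then $w$ is $s$-close to a point far inside the passage, which is impossible. If $|xw|\le a_P(x)+C$, then the passage of $[x,w]$ has bounded length, so $d_P(x,w)$ is bounded. The same holds with $y$ in place of $x$. The assertion now follows from Lemma~\ref{lem:passage}, both when the passage of $[x,y]$ is long and when it is short.

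(4) The passage of $[x,y]$ through $P'$ is long and does not begin before the one through $P$. Hence $e_P(x,y)\le a_{P'}(x)+C$. Apply (2) to $P'$ and then (1) to $P$.

(5) By (3), $d_P(x,w)\le d_P(x,y)+C$ for every $P$. Apply \eqref{eq:dist}.
\end{proof}

\section{The boundary and its dimension}\label{sect:boundary}

\subsection{Construction}

Call $P$ \emph{flat} if it is a coset of a virtually abelian $H_i$. Such a group acts geometrically on a Euclidean space. Using an orbit map we regard $P$ as a net in a Euclidean space $E_P$, and $\Ga$ permutes the spaces $E_P$ by isometries. Let $\ov E_P$ be the compactification by the sphere of directions.

Let $Y^+\sub Y$ be the union of $X$ and the sets $\cH_P$ with $P$ not flat, with the metric restricted from $Y$. Let $P$ be flat. By Lemma~\ref{lem:proj}(1), every point of $(Y^+\cup\di Y)\setminus\{\xi_P\}$ has a neighborhood on which the oscillation of $\pi_P$ is bounded by a fixed constant. A partition of unity therefore gives a continuous map $\theta_P$ from this space to $E_P$ at bounded distance from $\pi_P$. Note that $\theta_P(x)\to\infty$ if and only if $x\to\xi_P$.

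Embed $Y^+$ by the identity and the maps $\theta_P$ into
$$(Y^+\cup\di Y)\times\prod_{P\ \mathrm{flat}}\ov E_P.$$
Let $\ov Y$ be the closure of the image and put $Z=\ov Y\setminus Y^+$. Both spaces are compact and metrizable; fix a metric $\rho$ on $\ov Y$. The fiber of $Z\to\di Y$ over $\xi_P$, for $P$ flat, is the sphere of $\ov E_P$. All other fibers are points. By compactness we obtain the following criterion.

\begin{lem}\label{lem:criterion}
Let $x_k,y_k\in Y^+$ leave every bounded set. Then $\rho(x_k,y_k)\to0$ if and only if $(x_k|y_k)_o\to\infty$ and, for every flat $P$ and every subsequence on which $\pi_Px_k\to\infty$, the angle between $\pi_Px_k$ and $\pi_Py_k$ at a fixed point of $E_P$ tends to zero. \qed
\end{lem}

The angle condition holds automatically if $d_P(x_k,y_k)$ is bounded. The criterion is $\Ga$-invariant, so $\Ga$ acts on $\ov Y$ by homeomorphisms.

\subsection{Dimension}

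\begin{pro}\label{pro:dim}
Assume that $\asdim\Ga\le n$, and that $\lasdim H_i\le n-1$ for every $H_i$ which is not virtually abelian. Then $\dim Z\le n-1$.
\end{pro}

\begin{proof}
The horoball over $H_i$ has asymptotic dimension at most $\lasdim H_i+1$ \cite[Proposition~3.1]{MS}. Every bounded neighborhood of $X$ in $Y$ is coarsely equivalent to $\Ga$, and removing the $r$-neighborhood makes the horoballs $r$-separated. The union theorem of \cite{BD} thus gives $\asdim Y^+\le n$, exactly as in \cite[Proposition~3.4]{MS}.

We define a map $\Phi:Z\times[1,\infty)\to Y^+$. For $\zeta\in Z$ fix a ray $\gamma$ from $o$ to the image of $\zeta$ in $\di Y$, and put $z=\gamma(\lfloor t\rfloor)$. If $z\in Y^+$, let $\Phi(\zeta,t)=z$. Otherwise $z\in\cH_P$ with $P$ flat. Put $p=\pi_Po$ and $a=|p|$. Move in $E_P$ from $p$ straight towards $\theta_P(\zeta)\in\ov E_P$ for the distance $\kappa2^{(t-a)/2}$, stopping at $\theta_P(\zeta)$ if it is reached. Let $\Phi(\zeta,t)$ be a vertex of $P$ nearest to the resulting point.

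By Lemma~\ref{lem:passage} we can fix $\kappa$ so large that $\theta_P(\zeta)$ has been reached whenever $z$ is in the second half of the passage and has depth at most $10\de$. Then $\Phi(\zeta,t)$ is at bounded distance from $z$ whenever $z$ has depth at most $10\de$. We claim:
\begin{itemize}
\item[(i)] $|\Phi(\zeta,t)|\doteq t$;
\item[(ii)] $\rho(\Phi(\zeta,t),\zeta)\to0$ as $t\to\infty$, uniformly in $\zeta$;
\item[(iii)] there is $s$ such that every point $(\zeta,t)$ has a neighborhood whose image has diameter at most $s$ in $Y$.
\end{itemize}

If $z\in\cH_P$ with $P$ flat, then $1+d_P(p,\Phi(\zeta,t))$ is comparable to $2^{(t-a)/2}$. So (i) follows from Lemma~\ref{lem:passage}(1).

By Lemma~\ref{lem:proj}(2), the geodesic $[o,\Phi(\zeta,t)]$ follows $\gamma$ at least until time $t/2-C$. Now fix a flat $P'$ and let $t\to\infty$. If $z\in\cH_{P'}$, then $\Phi(\zeta,t)$ lies asymptotically in the direction of $\theta_{P'}(\zeta)$ by construction. Otherwise $\pi_{P'}\Phi(\zeta,t)$ is at bounded distance from $\theta_{P'}(\zeta)$, by Lemma~\ref{lem:proj}(1),(3). As in Lemma~\ref{lem:criterion}, this proves (ii).

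For $(\zeta',t')$ close to $(\zeta,t)$, the corresponding points satisfy $|zz'|\le10\de$. If both lie in the same flat $\cH_P$, use the continuity of the construction in $(\theta_P(\zeta),t)$. If not, each of them is in $Y^+$ or has depth at most $10\de$, so both values of $\Phi$ are at bounded distance from $z$. This proves (iii).

Cover $Y^+$ by $n+1$ families of uniformly bounded sets, distinct members of one family being more than $s$ apart. By (iii), the closures of their preimages form a finite closed covering of $Z\times[T,2T]$ of multiplicity at most $n+1$. Rescale the interval to length one. By (i), (ii) and Lemma~\ref{lem:criterion}, the mesh tends to zero as $T\to\infty$. Hence $\dim(Z\times[0,1])\le n$. Finally, $\dim(Z\times[0,1])=\dim Z+1$ for every nonempty compact metrizable space \cite{Mo}.
\end{proof}

\subsection{Small sets and coverings}

For $v\in X$ put $\rho_v(x,y)=\rho(v^{-1}x,v^{-1}y)$. We say that $S\sub X$ is \emph{$(v,\ep)$-small} if its $\rho_v$-diameter is at most $\ep$ and $|vx|\ge1/\ep$ for all $x\in S$. By Lemma~\ref{lem:criterion}, the products $(x|y)_v$ of points of such a set tend to infinity as $\ep\to0$.

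\begin{lem}\label{lem:small}
For every $\si$ there is $g$ with the following property. For every $\ep>0$ there are $b$ and $\ep'>0$ such that $S\sub X$ is $(v,\ep)$-small in each of the following cases.
\begin{itemize}
\item[(a)] $S=\{x,y\}$ and $d(v,x)\ge b(d(x,y)+1)$.
\item[(b)] There are $w\in X$, $x\in S$ with $(v|x)_w\le\si$ and $|vw|\ge b$, and $(y|y')_w\ge g$ for all $y,y'\in S$.
\item[(c)] There are $w\in X$, $x\in S$ with $(v|x)_w\le\si$, and $S$ is $(w,\ep')$-small.
\item[(d)] For some $P$ we have $d_P(v,y)\ge b$ for all $y\in S$, and, if $P$ is flat, $\pi_P(S)$ is seen from $\pi_Pv$ under an angle at most $1/b$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $v=o$. For (a), (b) and (d), consider a sequence of configurations with $b\to\infty$ and points $x,y\in S$; in (a) and (b), $x$ is the distinguished point. We check the criterion of Lemma~\ref{lem:criterion}, with $P'$ a fixed flat coset.

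(a) Put $R=d(x,y)$. By Lemma~\ref{lem:proj}(5), $(x|y)_o\to\infty$. If $d_{P'}(x,y)>K$, then $d(x,\pi_{P'}x)\le C(R+1)$ by Lemma~\ref{lem:proj}(1),(5). Thus $d(o,\pi_{P'}x)/(R+1)\to\infty$, while $d_{P'}(x,y)\le KR$. So the angle tends to zero.

(b) If $g>\si+\de$, then $(o|y)_w\le\si+\de$, and \eqref{eq:base} gives
$$(x|y)_o\ge|w|+g-2\si-\de\to\infty.$$
The point $w$ is $(\si+\de)$-close to $[o,x]$ and $|w|\to\infty$. Hence eventually $|w|\ge e_{P'}(o,x)-C(\si)$ by Lemma~\ref{lem:proj}(3). For $g$ large in terms of $\si$, Lemma~\ref{lem:proj}(1) gives $d_{P'}(x,y)\le K$.

(d) By Lemma~\ref{lem:proj}(2), $(x|y)_o\to\infty$. If $P=P'$, the angle condition is assumed. Suppose that $P\ne P'$ and $\pi_{P'}x\to\infty$. The passages of $[o,x]$ through $P$ and $P'$ both become long, and the latter begins at a fixed time. As their overlap is bounded, eventually $a_{P'}(o)\le a_P(o)$. Then $d_{P'}(x,y)\le K$ by Lemma~\ref{lem:proj}(4).

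(c) If $|w|\ge b$ and $\ep'$ is small, apply (b). There are only finitely many other $w$, and each acts on $\ov Y$ by a homeomorphism.
\end{proof}

\begin{lem}\label{lem:cover}
Assume $\dim Z\le n-1$. For every $\ep>0$ there are $\eta\in(0,\ep/12)$ and $b$ with the following property. For every $v\in X$, the set $\{x\in X:|vx|\ge b\}$ is covered by finitely many sets of $\rho_v$-diameter at most $\ep/2$, colored by $1,\dots,n$, such that distinct sets of the same color are at $\rho_v$-distance greater than $6\eta$.
\end{lem}

\begin{proof}
Again take $v=o$. The space $Z$ has a finite closed covering of arbitrarily small mesh which splits into $n$ disjoint families. Thicken its members slightly in $\ov Y$. The new sets cover a neighborhood of $Z$, whose complement is finite.
\end{proof}

\section{Trees}\label{sect:trees}

In this section and the next we assume that $\dim Z\le n-1$ and that every $H_i$ embeds quasi-isometrically into a product of $n$ trees, which we may take to be simplicial.

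\subsection{The tree of a family of cuts}

A \emph{cut} $A$ is given by a function $\phi_A:X\to[0,\infty)$. We write $A^t=\{\phi_A\le t\}$. A countable linearly ordered family $\cA$ of cuts is \emph{admissible} if
\begin{itemize}
\item[(A1)] every $x$ lies in only finitely many sets $A^3$;
\item[(A2)] every neighbor of a point of $A^1$ lies in $A^2$;
\item[(A3)] if $A<B$ and $A^3\cap B^3\ne\es$, then the oscillation of $\phi_A$ on $B^3$ is at most $1$.
\end{itemize}

\begin{lem}\label{lem:nest}
For an admissible family there are sets $A^\circ$ with $A^0\sub A^\circ\sub A^1$ such that
\begin{equation}\label{eq:nest}
A<B,\quad A^\circ\cap B^\circ\ne\es\quad\Longrightarrow\quad B^2\sub A^\circ.
\end{equation}
\end{lem}

\begin{proof}
First let $\cA$ be finite. By descending induction define
$$A^\circ=A^0\cup\bigcup_{B>A,\ B'\cap A^0\ne\es}B',\qquad
A'=A^2\cup\bigcup_{B>A,\ B'\cap A^2\ne\es}B'.$$
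Induction and (A3) give $A^\circ\sub A^1$ and $A'\sub A^3$.

We claim that for $B>A$ the set $B'$ is either contained in or disjoint from $A^\circ$, and likewise for $A'$. Suppose that $B'$ meets $A^\circ$. Then it meets $A^0$, or it meets some $F'$ occurring in the union. In the second case, by induction, one of $B'$, $F'$ contains the other, so $B'\sub F'$ or $B'$ meets $A^0$. In all cases $B'\sub A^\circ$. The proof for $A'$ is the same. Since $B^\circ\sub B^2\sub B'$, we obtain \eqref{eq:nest}.

In general, exhaust $\cA$ by finite subfamilies and pass to a subsequence on which each statement $x\in A^\circ$ stabilizes.
\end{proof}

Let $w(x)$ be the word listing, in increasing order, the cuts $A$ with $x\in A^\circ$. It is a vertex of the tree of finite words in $\cA$. By \eqref{eq:nest}, the cuts common to $w(x)$ and $w(y)$ form an initial segment of both words. We call the rest of $w(x)$ the \emph{tail of $x$} with respect to $y$. The distance between $w(x)$ and $w(y)$ is the total length of the two tails. Again by \eqref{eq:nest}, every cut $A$ of the tail of $x$ except possibly the first satisfies
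\begin{equation}\label{eq:proper}
\phi_A(x)\le1,\qquad\phi_A(y)>2.
\end{equation}
If \eqref{eq:proper} holds, possibly with $x$ and $y$ interchanged, we say that $A$ \emph{strongly separates} $x$ and $y$. By (A2), no cut strongly separates neighbors. Hence $w$ is $2$-Lipschitz.

We now construct one admissible family for each color $c=1,\dots,n$.

\subsection{Cells}

The construction depends on a large even integer $L$, which will be chosen last. No other constant in this subsection or the next depends on $L$.

For $j\ge1$, let $V_j$ be the set of $v\in X$ with $jL\le|v|\le jL+L/2$ such that, on some geodesic $[o,v]$, $v$ is the first vertex of $X$ at distance at least $jL$ from $o$. Points of $\bigcup_jV_j$ are called \emph{bases}.

\begin{lem}\label{lem:types}
There are constants $\si\ge8\de$, $N$ and an assignment of a \emph{type} $i(v)\in\{1,\dots,N\}$ to every base with the following property. Put $r(v)=|v|+(\si+1)i(v)$. If distinct $v,w\in V_j$ are $2\de$-close to a geodesic $[o,x]$, then their types differ, and $i(v)<i(w)$ implies $r(v)<r(w)$ and $(v|x)_w\le\si$.
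\end{lem}

\begin{proof}
Let $v,w$ be as in the statement, and suppose for the moment that $|v|<|w|$. On the geodesic $[o,w]$ from the definition of $V_j$, the part between times $jL$ and $|w|-1$ lies in a single $\cH_P$. Its point at time $|v|$ is at bounded distance from $v$, so it has bounded depth. By Lemma~\ref{lem:passage} it is near an end of the passage. Thus there is a constant $\la$ such that $|v|\le jL+\la$ or $|w|\le|v|+\la$.

Put $\si=\la+8\de$, and call $v\in V_j$ \emph{early} if $|v|\le jL+\la$. Partition $X$ into $N_0$ classes so that distinct points $v,w$ with $|vw|\le\si$ lie in different classes. Give an early base the number of its class as its type. Give any other base this number plus $N_0$, and put $N=2N_0$.

If $|vw|\le\si$, the assertions are clear. If $|vw|>\si$, then $|v|$ and $|w|$ differ by more than $\la$. So the base nearer to $o$ is early and the other is not. If $v$ is the nearer one, then $i(v)<i(w)$, $r(v)<r(w)$ and $(v|x)_w\le8\de$.
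\end{proof}

We apply Lemma~\ref{lem:small} with this $\si$. Enlarge its constant $g$ so that $g>C(2\de)+\De+2\de$, where $C(2\de)$ is the constant of Lemma~\ref{lem:proj}(3). Choose $\ep_1$ so that any two points of a $(v,\ep_1)$-small set have Gromov product at least $g$ at $v$.

Given $\ep_i$, let $\eta_i$, $b_i$ be provided by Lemma~\ref{lem:cover}. Enlarge $b_i$ so that $b_i-3\ge1/\ep_i$, and so that $\rho_v(x,y)\le\eta_i$ whenever $x,y$ are adjacent and $|vx|\ge b_i-1$. The latter is possible by Lemma~\ref{lem:small}(a). Put $\eta_i'=\min\{\eta_i,1/b_i\}$. Let $\ep_{i+1}\le\eta_i'$ be a number $\ep'$ given by Lemma~\ref{lem:small}(c) for $\ep=\eta_i'$. Finally put $\eta=\eta_N'$, the least of the numbers $\eta_i'$.

Let $v$ be a base of type $i$. Intersect each member of the covering of Lemma~\ref{lem:cover} for $v$ and $\ep_i$ with the set
$$\{x\in X:\ (o|x)_v=0,\ |vx|\ge b_i\}.$$
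Every nonempty intersection $U$ defines a cut $A$ of the same color, called a \emph{cell at $v$}, by
$$\phi_A(x)=\max\{\rho_v(x,U)/\eta_i,\ b_i-|vx|\}.$$
Its \emph{rank} is $r(v)$ and its \emph{anchor} is $v$. Cells have the following properties.
\begin{itemize}
\item[(C1)] $A^0=U$, condition (A2) holds, and $A^3$ is $(v,\ep_i)$-small. Distinct cells at $v$ of the same color have disjoint sets $A^3$.
\item[(C2)] Every $y\in A^3$ satisfies $(o|y)_v\le\de$, so $v$ is $2\de$-close to $[o,y]$.
\item[(C3)] The oscillation of $\phi_A$ on any $(v,\eta_i')$-small set is at most $1$.
\end{itemize}
Properties (C1) and (C3) are immediate from the choice of constants. For (C2), take $u\in U$ and use $(o|u)_v=0$ and $(u|y)_v\ge g>\de$.

\subsection{Walls}

The next lemma is where virtually abelian groups are special. A \emph{star} is a finite union of rays with a common origin, its center.

\begin{lem}\label{lem:fan}
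For every $\alpha>0$ there is a bilipschitz embedding $(f^1,\dots,f^r)$ of $\R^r$ into a product of $r$ stars such that every $f^c$ maps $0$ to the center and the preimage under $f^c$ of each open ray is seen from $0$ under an angle at most $\alpha$.
\end{lem}

\begin{proof}
Take the barycentric subdivision of a fine geodesic triangulation of $S^{r-1}$. Its vertices are colored by $1,\dots,r$ so that each top simplex has one vertex of each color. The star of color $c$ has one ray for every vertex of that color. Write $z\in\R^r$ as $\sum_ct_cu_c$, where $t_c\ge0$ and the $u_c$ span a top simplex. Let $f^c(z)$ be the point at distance $t_c$ on the ray of $u_c$.

This map is well defined, continuous, and linear on finitely many convex cones. So it is Lipschitz. Summation of the vectors $t_cu_c$ is a Lipschitz left inverse. The preimage of an open ray is the cone over the open star of a vertex of the triangulation.
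\end{proof}

Let $b$ be the constant of Lemma~\ref{lem:small} for $\ep=\eta$. For every $P$ choose a quasi-isometric embedding
$$(f_P^1,\dots,f_P^n):P\to T_P^1\times\dots\times T_P^n$$
with values in vertices and with constants independent of $P$. Root $T_P^c$ at $f_P^c(\pi_Po)$. For flat $P$ we use Lemma~\ref{lem:fan}, centered at $\pi_Po$ and with $\alpha=1/(2b)$, adding trivial factors if necessary. This is possible because the sphere of $\ov E_P$ lies in $Z$, so $\dim E_P\le n$.

Let $\La$ be a large integer. Let $u\in T_P^c$ be a vertex whose distance from the root is a positive multiple of $4\La$. Define $h_u(x)$ to be the distance from $u$ to $f_P^c(\pi_Px)$ if the latter is a descendant of $u$, and $0$ otherwise. If $h_u$ is not identically zero, we obtain a cut $A$ of color $c$, called a \emph{wall over $P$}, by
$$\phi_A(x)=\max\{0,\ 4-h_u(x)/\La\}.$$
Its \emph{anchor} is $\pi_Po$, and its \emph{rank} is
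$$r(P)=a_P(o)+C(2\de)+(\si+1)N+1.$$
Given any $D\ge D_0$, we can take $\La$ so large that the following holds.
\begin{itemize}
\item[(W1)] $d_P(x,y)\le2K$ implies $|\phi_A(x)-\phi_A(y)|\le1$. In particular (A2) holds.
\item[(W2)] $d_P(o,x)\ge D$ for all $x\in A^3$.
\item[(W3)] Let $A\ne B$ be walls over $P$ of the same color. If the vertex of $B$ is a descendant of that of $A$, then $\phi_A=0$ on $B^3$. If neither vertex is a descendant of the other, then $A^3\cap B^3=\es$.
\end{itemize}

Order the cuts by rank. Break ties so that walls over the same coset are consecutive and are ordered by nondecreasing distance from the root. This also orders the cosets, with $a_P(o)$ nondecreasing.

\begin{pro}\label{pro:admissible}
If $D$ and $L$ are sufficiently large, then the cells and walls of each color form an admissible family. The choice of $D$ is independent of $L$.
\end{pro}

\begin{proof}
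Condition (A1) follows from (C2), (W2) and \eqref{eq:dist}, and (A2) has been checked. To verify (A3), let $A\ne B$ be cuts of the same color and $x\in A^3\cap B^3$.

\emph{Two walls.} If they lie over the same coset, use (W3). If $A<B$ lie over $P\ne P'$, then $\pi_P(B^3)$ has $d_P$-diameter at most $K$ by (W2) and Lemma~\ref{lem:proj}(4). Now use (W1).

\emph{Two cells}, $A$ at $v$ and $B$ at $w$. By (C1) we have $v\ne w$, and by (C2) both bases are $2\de$-close to $[o,x]$. If they lie in the same $V_j$, we may assume $i=i(v)<i(w)$. By Lemma~\ref{lem:types}, $A<B$ and $(v|x)_w\le\si$. The set $B^3$ is $(w,\ep_{i+1})$-small, hence $(v,\eta_i')$-small, and (C3) applies.

If the bases lie in different sets $V_j$, we may assume $|w|\ge|v|+L/2$. For large $L$ we get $A<B$ and $|vw|\ge b$, while $(v|x)_w\le8\de\le\si$. By Lemma~\ref{lem:small}(b), $B^3$ is $(v,\eta)$-small, and (C3) applies again.

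\emph{A cell $A$ at $v$ and a wall $B$ over $P$.} Apply Lemma~\ref{lem:proj}(3) to $v$ and $[o,x]$, with $C=C(2\de)$.

Suppose first that $|v|\le a_P(o)+C$ and $d_P(o,v)\le C$. Then $r(v)<r(P)$, so $A<B$. All $y\in B^3$ satisfy $d_P(v,y)\ge D-C$. If $P$ is flat, then $\pi_P(B^3)$ is seen from $\pi_Po$ under an angle at most $1/(2b)$. So, for large $D$, it is seen from $\pi_Pv$ under an angle at most $1/b$. By Lemma~\ref{lem:small}(d), $B^3$ is $(v,\eta)$-small, and (C3) applies.

Suppose now that $|v|\ge e_P(o,x)-C$. For large $D$ this exceeds $r(P)$, so $B<A$. For $y\in A^3$, identity \eqref{eq:base} and (C2) give
$$(x|y)_o\ge|v|+g-2\de>e_P(o,x)+\De.$$
Thus $d_P(x,y)\le K$ by Lemma~\ref{lem:proj}(1). By (W1), the oscillation of $\phi_B$ on $A^3$ is at most $1$.
\end{proof}

\subsection{The map into the product of trees}

We fix $D$ and $\La$. For each color $c$ we now have a $2$-Lipschitz map $w_c$ from $X$ to a tree of words.

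\begin{thm}\label{thm:trees}
For sufficiently large $L$, the map $(w_1,\dots,w_n)$ is a quasi-isometric embedding of $X$.
\end{thm}

\begin{proof}
Let $\nu(x,y)$ be the number of cuts $A$ such that $A^\circ$ contains exactly one of $x,y$. This is the $\ell_1$-distance between the images, and we must bound it from below.

For every $P$ there is a color $c$ for which the distance between $f_P^c(\pi_Px)$ and $f_P^c(\pi_Py)$ is at least $d_P(x,y)/C-C$. Consider the segment joining these points, and the longer of its two parts on either side of its vertex nearest to the root. All but boundedly many of the walls with vertices on this part have $\phi=0$ at one of $x,y$ and $\phi=4$ at the other. Hence there is $D_1$, independent of $L$ and as large as we wish, such that
\begin{equation}\label{eq:walls}
\sum_{P:\ d_P(x,y)\ge D_1}d_P(x,y)\le C\nu(x,y).
\end{equation}

Put $\tau=(x|y)_o$, and consider those $j$ for which $\tau+\de<jL$ and $(j+1)L\le|x|$.

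Suppose that $[o,x]$ meets $X$ between times $jL$ and $jL+L/2$, and let $v$ be the first such vertex. Then $v\in V_j$, $(o|x)_v=0$ and $|vx|\ge L/2$. If $L\ge2\max_ib_i$, then $x\in A^0$ for some cell $A$ at $v$. On the other hand,
$$(o|y)_v=|v|-(v|y)_o\ge|v|-\tau>\de,$$
so $y\notin A^3$ by (C2). There are therefore at most $\nu(x,y)$ such $j$.

For every other $j$, this part of $[o,x]$ lies in some $\cH_P$. It is also $\de$-close to $[x,y]$, which therefore reaches depth $L/4-C$ in $\cH_P$. For large $L$ this forces $d_P(x,y)\ge D_1$. By Lemma~\ref{lem:passage}, a given $P$ accounts for at most $Cd_P(x,y)$ values of $j$. Together with \eqref{eq:walls}, we get $|x|-\tau\le C\nu(x,y)+C$, where $C$ now depends on $L$.

The same holds for $y$, and $|xy|=|x|+|y|-2\tau$. So \eqref{eq:dist} and \eqref{eq:walls} give $d(x,y)\le C\nu(x,y)+C$.
\end{proof}

\section{Labelling}\label{sect:label}

Assume now that the $H_i$ embed into products of $n$ binary trees, so that all the trees $T_P^c$ can be taken of uniformly bounded valence. We shall label the cuts by letters of a finite alphabet. Replacing each cut in $w_c(x)$ by its label gives a $2$-Lipschitz map $\ov w_c$ from $X$ to a tree of bounded valence.

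\begin{thm}\label{thm:label}
The labels can be chosen so that $(\ov w_1,\dots,\ov w_n)$ is a quasi-isometric embedding.
\end{thm}

Throughout the proof, $R=d(x,y)$. By Theorem~\ref{thm:trees} there are $\mu>0$ and $R_0$ such that, for $R\ge R_0$, the two tails in some color have total length at least $16\mu R$. We assume $\mu R_0\ge10$ and consider only pairs with $R\ge R_0$.

\subsection{Where separating cuts are anchored}

Call $P$ \emph{exceptional} for $x,y$ if $d_P(x,y)>K$ and $d_P(o,x),d_P(o,y)\ge D_0$. By Lemma~\ref{lem:proj}(4), a pair has at most one exceptional coset.

\begin{lem}\label{lem:local}
There is $C_0$ with the following property. If a cut strongly separates $x,y$ and is not a wall over the exceptional coset, then its anchor is within $d$-distance $C_0R$ of $x$. The exceptional coset, if there is one, contains a point within $d$-distance $C_0R$ of $x$.
\end{lem}

\begin{proof}
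If a cell at $v$ strongly separates $x,y$, then $\{x,y\}$ is not $(v,\eta)$-small, by (C3). So $d(v,x)<b(R+1)$ by Lemma~\ref{lem:small}(a).

If a wall over $P$ strongly separates $x,y$, then $d_P(x,y)>K$ by (W1). Whenever $d_P(x,y)>K$, both $\pi_Px$ and $\pi_Py$ are within $d$-distance $CR$ of $x$, by Lemma~\ref{lem:proj}(1),(5). If moreover $P$ is not exceptional, one of these points is $D_0$-close to the anchor $\pi_Po$.
\end{proof}

\subsection{The labels}

A wall has \emph{generation} $j$ if its vertex is at distance $4\La j$ from the root. For $j>1$, its \emph{parent} is the wall of generation $j-1$ whose vertex is an ancestor. By (W3) and the choice of the order, a wall of generation $j>1$ occurring in $w_c(x)$ is immediately preceded by its parent. Also, the walls over one coset occur consecutively in $w_c(x)$.

A label has three components.

\smallskip\noindent\emph{The shape.} It records whether the cut is a cell, a wall of generation $1$, or a wall of higher generation. For a wall it also records the last $4\La$ steps of the path from the root to its vertex; here the children of every vertex of $T_P^c$ are numbered once and for all. There are finitely many shapes. Among walls of one color, a wall of generation $1$ is determined by its shape and coset, and any other wall by its shape and parent.

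\smallskip\noindent\emph{The code.} Every coset receives a sequence $\omega(P)\in\{1,\dots,Q\}^{\mathbb N}$. A wall of generation $j$ over $P$ carries its $j$-th term, and cells carry the code $1$. We require, for all integers $R\ge1$:
\begin{itemize}
\item[$(*)$] if $P$ precedes $P'$ and $d(\pi_{P'}o,P)\le2C_0R$, then $\omega(P)$ and $\omega(P')$ differ within the first $\lceil\mu R/4\rceil$ terms.
\end{itemize}
Each coset has finitely many predecessors, so we can choose the sequences one after another. For given $P'$ and $R$, at most $e^{CR}$ cosets $P$ are concerned. The forbidden values of $\omega(P')$ thus have measure at most $\sum_{R\ge1}e^{CR}Q^{-\lceil\mu R/4\rceil}$ for the uniform product measure. This is less than $1$ when $Q$ is large.

\smallskip\noindent\emph{The random letter.} Call a pair $x,y$ \emph{regular} if in every color each of its tails contains fewer than $\mu R$ walls over the exceptional coset, and if in some color both tails have length at least $4\mu R$. For each regular pair fix such a color. Among the first $3\mu R$ positions of the two tails, choose $\ell=\lceil\mu R/2\rceil$ positions, other than the first, at which neither tail has a wall over the exceptional coset. This is possible since $\mu R\ge10$. The $2\ell$ cuts at these positions are distinct and strongly separate $x,y$.

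\begin{lem}\label{lem:lll}
For large $Q'$ one can assign a letter from $\{1,\dots,Q'\}$ to every cut so that, for every regular pair, the two tails carry different letters at one of the chosen positions.
\end{lem}

\begin{proof}
Choose the letters independently and uniformly. Let $E_{xy}$ be the event that the assertion fails for $x,y$. It has probability $Q'^{-\ell}$ and depends on $2\ell$ letters. By Lemma~\ref{lem:local}, and since $X$ has bounded degree, a given cut is involved in at most $e^{C_1R}$ events with $d(x,y)=R$, for some constant $C_1>0$.

Give $E_{xy}$ the weight $z(E_{xy})=e^{-(C_1+1)R}\le1/2$. The events involving a given cut have total weight at most $\sum_{R\ge1}e^{-R}<1$. Hence the product of $1-z(E)$ over the events $E$ sharing a cut with $E_{xy}$ is at least $e^{-4\ell}$. Since $\ell\ge\mu R/2$, for large $Q'$ we have
$$Q'^{-\ell}\le e^{-(C_1+1)R}e^{-4\ell}$$
for all $R$. This is the hypothesis of the general local lemma \cite[Lemma~5.1.1]{AS}. So any finite set of these events can be avoided, and by compactness all of them can be.
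\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
We show that for $R\ge R_0$ some $\ov w_c$ maps $x$ and $y$ at least $\mu R/2-1$ apart.

Suppose first that every tail contains fewer than $\mu R$ walls over the exceptional coset. If the pair is regular, then in some color the labelled tails have length at least $4\mu R$ and differ within the first $3\mu R$ positions. The distance is then at least $2\mu R$. If the pair is not regular, take a color in which the tails have total length at least $16\mu R$. One of them is shorter than $4\mu R$, so the lengths of $\ov w_c(x)$ and $\ov w_c(y)$ differ by at least $8\mu R$.

In the remaining case we may assume that the tail of $x$ in color $c$ contains $h\ge\mu R$ walls over the exceptional coset $P$. (If it is the tail of $y$, interchange the points.) These walls occupy consecutive positions $i,\dots,i+h-1$. It suffices to show that the labelled tails do not agree up to position $i+\lfloor h/2\rfloor$. Assume that they do. Let $A$, $B$ be the cuts at position $i$ in the tails of $x$, $y$. They are distinct and have the same shape.

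If $A$ has generation greater than $1$, then $i=1$. Both $A$ and $B$ are then walls whose parent is the last common cut of $w_c(x)$ and $w_c(y)$. This gives $A=B$, a contradiction.

So $A$ and $B$ have generation $1$, and $B$ lies over a coset $P'\ne P$. Comparing the subsequent shapes, we see that positions $i,\dots,i+\lfloor h/2\rfloor$ in the tail of $y$ are occupied by walls over $P'$ of generations $1,\dots,\lfloor h/2\rfloor+1$. Comparing codes, we see that $\omega(P)$ and $\omega(P')$ agree in their first $\lfloor h/2\rfloor+1$ terms.

The second of these walls over $P'$ strongly separates $x,y$, so $d_{P'}(x,y)>K$. As $P$ is exceptional, Lemma~\ref{lem:proj}(4) shows that $P$ precedes $P'$. By Lemma~\ref{lem:local}, $d(\pi_{P'}o,P)\le2C_0R$. This contradicts $(*)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bound holds because peripheral subgroups are undistorted. Assume $m<\infty$. Put $n=m$ if the additional hypothesis is satisfied, and $n=m+1$ otherwise. Since $\lasdim H_i\le m$, Proposition~\ref{pro:dim} gives $\dim Z\le n-1$ in both cases. Now Theorem~\ref{thm:label} gives $\bt(\Ga)\le n$. For $\tr$ in place of $\bt$, use Theorem~\ref{thm:trees}.
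\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
By \cite{Os}, $\asdim\Ga$ is finite, and Proposition~\ref{pro:dim} gives $\dim Z+1\le\asdim\Ga$. Every $H_i$ has rank at most $\dim Z+1$, because its sphere lies in $Z$. So Theorem~\ref{thm:label} applies with $n=\dim Z+1$, and $\bt(\Ga)\le\dim Z+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Assume that $n=\asdim X$ is finite; note that $n\ge1$. We run the construction with $Y=X$, no cosets, and any base point $o$. Apart from bounded degree, the group was used only to define the metrics $\rho_v$ and to prove Lemmas~\ref{lem:small} and~\ref{lem:cover}.

Let $\rho_v$ be a visual metric on $X\cup\di X$. Thus $\rho_v(x,y)$ is comparable to $e^{-\beta(x|y)_v}$ for $x\ne y$, with $\beta>0$ and the comparison constants depending only on $\de$. Parts (a)--(c) of Lemma~\ref{lem:small} follow from \eqref{eq:base} and the inequality $(x|y)_v\ge|vx|-|xy|$.

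Suppose that Lemma~\ref{lem:cover} fails for some $\ep$. Then for every large $k$ it fails with $\eta=1/k$ and $b=k$ at some vertex $v_k$. A subsequence of the pointed graphs $(X,v_k)$ converges to a pointed hyperbolic graph $(X',v)$ of bounded degree. Every finite subset of $X'$ embeds isometrically into $X$, so $\asdim X'\le n$ by a diagonal argument. The proof of Proposition~\ref{pro:dim}, with $\Phi(\zeta,t)=\gamma(\lfloor t\rfloor)$, gives $\dim\di X'\le n-1$.

As in Lemma~\ref{lem:cover}, for every $a$ there is therefore $a'$ such that each sufficiently large sphere about $v$ has an $n$-colored partition with the following properties. Gromov products at $v$ are at least $a$ within a part, and at most $a'$ between distinct parts of the same color. Fix such a sphere, of radius $s>a'+10\de$. For large $k$ it is isometric to the sphere of radius $s$ about $v_k$.

Assign every $x\in X$ with $|v_kx|\ge s$ to the part met by a chosen geodesic $[v_k,x]$. Gromov products at $v_k$ are then at least $a$ within a part, and at most $a'+2\de$ between distinct parts of the same color. If $a$ is large in terms of $\ep$, and then $k$ is large, this contradicts the choice of $v_k$.

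So both lemmas hold, and the proofs of Theorems~\ref{thm:trees} and~\ref{thm:label} give $\bt(X)\le n$.
\end{proof}

\end{document}
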